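\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs,geometry,cite}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\TTT}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\Aeps}{\mathcal A_\eps}
\newcommand{\Haus}{\mathscr H^2}
\newcommand{\Einf}{\widetilde E_\infty}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\nh}[1]{\|#1\|_{\HH}}
\DeclareMathOperator{\Av}{Av}

\title{A short proof of the low density $\Gamma$-limit \\
  for a uniformly charged liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Kn\"upfer, Muratov and Novaga determined the $\Gamma$-limit of the
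  three-dimensional sharp interface Ohta-Kawasaki energy on a torus,
  in a low density regime with infinitely many droplets. The limit is
  the Coulomb energy of a measure plus a multiple of its mass, the
  factor being the least energy per unit mass of an isolated droplet.
  We give a short, self-contained proof of their theorem. Averaging
  over the position of a ball yields both the lower bound and the
  existence of an optimal droplet. The upper bound is a variance
  computation for droplets placed independently at random. The proof
  uses no regularity theory, no generalized minimizers and no
  non-existence theorem for large masses.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sec-intro}

In Gamow's liquid drop model \cite{gamow30}, nuclear matter is an
incompressible charged fluid. Surface tension holds it together and
Coulomb repulsion pulls it apart. With a uniform neutralizing
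background the model describes the crust of a neutron star, and the
same energy is the sharp interface form of the Ohta-Kawasaki model for
diblock copolymers \cite{ohta86}. When the fluid fills a small
fraction of space, it is expected to break up into many droplets, each
of which nearly minimizes the energy per unit mass.

Kn\"upfer, Muratov and Novaga \cite{kmn16} justified this picture on a
torus, in a regime where the number of droplets diverges. (The regime
of finitely many droplets had been treated by Choksi and Peletier
\cite{choksi10}, and a planar analog by Goldman, Muratov and Serfaty
\cite{gms13}.) Their main result, \cite[Theorem 3.3]{kmn16}, is a
$\Gamma$-convergence theorem. The limit energy involves a constant
$f^*$, the least energy per unit mass among minimizers of the whole
space problem. Much of the proof goes into showing that $f^*$ bounds
the energy per unit mass of \emph{every} set, even after the Coulomb
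kernel is truncated. This step relies on Rigot's existence and
regularity theory \cite{rigot00}, on density and diameter estimates,
on generalized minimizers, and on the non-existence of minimizers with
large mass \cite{km14,lu14}. The recovery sequence is built cube by
cube, and is estimated by a dyadic decomposition and a diagonal
argument.

Parts of this program have been approached in other ways. Frank and
Lieb \cite{frank15} proved independently that the least energy per
unit mass is attained, by combining a compactness method with the
non-existence theorem. Frank, Killip and Nam \cite{fkn16} found a
short proof of the latter. Taking attainment as an input, Emmert,
Frank and K\"onig \cite{efk20} obtained the leading term of the ground
state energy at low density in the thermodynamic limit, and Frank,
Lewin and Seiringer \cite{fls25} obtained the next term. Recently,
Chodosh and Gianocca \cite{chodosh26} proved that all minimizers of
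the whole space problem are balls. Together with \cite{frank15}, this
gives $f^* = 3^{5/3} \cdot 2^{-2/3} \cdot 5^{-1/3}$ in the units used
below. These papers do not treat the $\Gamma$-limit.

Here we prove the full theorem of \cite{kmn16} without using any of
the results above. From geometric measure theory we need only three
textbook facts, which are listed in Sec.~\ref{sec-scale}. The proof
rests on two observations.

The first is that the energy of $F \cap B_r(z)$ is easy to average
over the center $z$. The cut creates perimeter $3|F|/r$, and the
Coulomb kernel gets multiplied by an explicit cubic polynomial in the
distance. On the torus, the part of the kernel that is lost is
continuous and increases to the Green's function as $r \to 0$. This
gives the lower bound. In the whole space, the lost part is of order
$1/r$, just like the cost of the cut, but it is quadratic in the mass.
Hence one can cut out of any minimizing sequence another one whose
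masses are at most $64 \pi$, and the existence of an optimal droplet
follows in a few lines.

The second is that if the droplets are placed independently according
to a smoothed version of the limit measure, then with high probability
no two of them meet. The mean of their potential is close to the limit
potential, and its variance is bounded by their self-energy. The lower
bound then forces a good realization to converge to the right measure.

Several ingredients have precedents. Localizing Coulomb energies by
averaging over translations goes back to Conlon, Lieb and Yau
\cite{cly88} and to Graf and Schenker \cite{graf95}. For the liquid
drop model, the closest argument is the average over cubic grids in
\cite[Section 3]{efk20}; see also \cite{fls25}. The idea of bounding
the mass by averaging over cuts is from \cite{fkn16}, where
minimizers are cut by planes. The last two steps of our proof of
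attainment are streamlined versions of arguments in \cite{frank15} and
\cite[Section 2]{fls25}. Splitting off a continuous far field kernel
is as in \cite{kmn16}. Independent trial configurations are classical
in potential theory, the variance computation is Maurey's empirical
method \cite{pisier81}, and the quadratic penalization that we use is
the Moreau-Yosida device \cite[Chapter 9]{dalmaso}. What appears to be
new is Lemma \ref{lem-select}, which applies to arbitrary sets and
takes the place of the theory of minimizers, and the way these tools
combine to give both bounds. The finer results on minimizers in
\cite[Theorems 3.5 and 3.6]{kmn16} are separate statements and are not
considered here.

\paragraph{Organization of the paper.} Sec.~\ref{sec-scale} sets up
the problem and Sec.~\ref{sec-main} states the results. In
Sec.~\ref{sec-general} we derive the averaging formulas and prove that
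the optimal energy per unit mass is attained. Sec.~\ref{sec-proof}
proves the $\Gamma$-convergence. A standard lemma on measures of
finite Coulomb energy is proved in the Appendix.

\paragraph{Notation.} We write $|F|$ for the volume of $F$, $\chi_F$
for its characteristic function, $P(F)$ for its perimeter, and
$P(F;U)$ for the part of the perimeter in $U$. Sets of finite
perimeter are identified with their points of density one. The
two-dimensional Hausdorff measure is $\Haus$. Balls $B_r(z)$ are open,
and $B_r := B_r(0)$. On the torus $\TTT := \R^3/\mathbb Z^3$, $|x|$
is the distance from $x$ to $0$, $p_s$ is the heat kernel at time
$s > 0$, and $\MM(\TTT)$ and $\MM^+(\TTT)$ are the finite signed and
positive Radon measures.

\section{Mathematical setting and scaling} \label{sec-scale}

\paragraph{Variational problem on the unit torus.} Fix $\lambda > 0$.
For $0 < \eps < \lambda^{-3/2}$, let
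$\bar u_\eps := \lambda \eps^{2/3}$ and consider
\begin{align}
  E_\eps(u) := \eps \int_\TTT |\nabla u| \, dx + \frac12 \int_\TTT
  (u - \bar u_\eps) (-\Delta)^{-1} (u - \bar u_\eps) \, dx
\end{align}
on the class
\begin{align}
  \Aeps := \Big\{ u \in BV(\TTT; \{0,1\}) \ : \ \int_\TTT u \, dx =
  \bar u_\eps \Big\}.
\end{align}
In this scaling one should think of about $\eps^{-1/3}$ droplets of
diameter about $\eps^{1/3}$.

Let $G$ be the solution of $-\Delta G = \delta - 1$ on $\TTT$ with
zero mean, and let $\Gamma(x) := 1/(4\pi|x|)$, both on $\R^3$ and on
$\TTT$. We set $G(0) = \Gamma(0) = +\infty$. Since $G$ is smooth away
from the origin and $\Delta(G - \Gamma) = 1$ near it,
\begin{align} \label{decompG}
  G = \Gamma + h \qquad \text{with } h \in C(\TTT).
\end{align}

\paragraph{Function spaces for the measure and potential.} Let $\HH$
be the Hilbert space of functions in $H^1(\TTT)$ with zero mean, with
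$\langle v, w \rangle_\HH := \int_\TTT \nabla v \cdot \nabla w \, dx$.
For $\mu \in \MM^+(\TTT)$, we write $\mu \in \HH'$ if there is $C > 0$
such that $\int_\TTT \varphi \, d\mu \leq C \nh{\varphi}$ for all
$\varphi \in \HH \cap C(\TTT)$. By Lemma \ref{lem-coul}, this holds
exactly when the potential $v := G * \mu$ belongs to $\HH$, and in
that case $v \in L^1(\TTT, d\mu)$ and
\begin{align} \label{coul}
  \int_\TTT \int_\TTT G(x-y) \, d\mu(x) \, d\mu(y) = \nh{v}^2 .
\end{align}
To each $u \in \Aeps$ we associate a measure of mass $\lambda$ and its
potential,
\begin{align} \label{mueps}
  d\mu_\eps := \eps^{-2/3} u \, dx, \qquad v_\eps := G * \mu_\eps .
\end{align}
As $G$ has zero mean,
\begin{align} \label{Eresc}
  \eps^{-4/3} E_\eps(u) = \eps^{-1/3} \int_\TTT |\nabla u| \, dx +
  \frac12 \nh{v_\eps}^2 .
\end{align}

\paragraph{The whole space problem.} For $F \subset \R^3$ of finite
volume, let
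\begin{align}
  \Einf(F) := P(F) + V(F), \qquad
  V(F) := \frac12 \int_F \int_F \Gamma(x-y) \, dx \, dy .
\end{align}
For $m > 0$, let $e(m) := \inf \{ \Einf(F) : |F| = m \}$, and let
$\mathcal I$ be the set of $m > 0$ for which this infimum is attained.
As in \cite{kmn16}, we define
\begin{align} \label{fstar}
  f^* := \inf_{m \in \mathcal I} \frac{e(m)}{m} .
\end{align}

\paragraph{Sets of finite perimeter.} We use the following facts about
sets in $\R^3$; see \cite[Chapters 12 and 14, and Theorem
16.3]{maggi}.
\begin{itemize}
\item[(P1)] If $|F| < \infty$, then $P(F)^3 \geq 36 \pi |F|^2$.
\item[(P2)] If $\sup_n P(F_n) < \infty$, then a subsequence of
  $\chi_{F_n}$ converges to some $\chi_F$ in $L^1_{\rm loc}$ and
  almost everywhere. For every open $U$, $P(\cdot \,; U)$ is lower
  semicontinuous under convergence in $L^1_{\rm loc}$.
\item[(P3)] If $F$ has locally finite perimeter and $A$ is a ball or
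  the complement of a ball, then
  $P(F \cap A) \leq P(F; \overline A) + \Haus(F \cap \partial A)$.
\end{itemize}

\section{Statement of the main results} \label{sec-main}

The first result identifies $f^*$. It is due to Frank and Lieb
\cite[Theorem 3.2]{frank15} and to Kn\"upfer, Muratov and Novaga
\cite[Theorems 3.2 and 4.15]{kmn16}. It carries much of the difficulty
of the main theorem, and we prove it from scratch.

\begin{theorem}[Self-energy: optimal energy per unit mass]
  \label{thm-fstar}
  The infimum
  \begin{align} \label{f0}
    f_0 := \inf \big\{ \Einf(F)/|F| \ : \ F \subset \R^3, \
    0 < |F| < \infty \big\}
  \end{align}
  is attained, and $f_0 = f^*$. Its value does not change if only
  bounded sets are admitted.
\end{theorem}

The main result is \cite[Theorem 3.3]{kmn16}.

\begin{theorem}[$\Gamma$-convergence] \label{thm-main}
  Let $\lambda > 0$. As $\eps \to 0$, the energies
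  $\eps^{-4/3} E_\eps$ $\Gamma$-converge to
  \begin{align}
    E_0(\mu) := \lambda f^* + \frac12 \int_\TTT \int_\TTT G(x-y) \,
    d\mu(x) \, d\mu(y),
  \end{align}
  defined for $\mu \in \MM^+(\TTT) \cap \HH'$ with
  $\mu(\TTT) = \lambda$, in the following sense. In both parts,
  $\mu_\eps$ and $v_\eps$ are associated with $u_\eps$ by
  \eqref{mueps}.
  \begin{itemize}
  \item[i)] (Compactness and lower bound) Suppose that
    $u_\eps \in \Aeps$ and
    $\limsup_{\eps \to 0} \eps^{-4/3} E_\eps(u_\eps) < \infty$. Then
    there is $\mu \in \MM^+(\TTT) \cap \HH'$ with
    $\mu(\TTT) = \lambda$ such that, along a subsequence,
    \begin{align} \label{conv}
      \mu_\eps \wto \mu \ \text{ in } \MM(\TTT), \qquad
      v_\eps \wto v \ \text{ in } \HH,
    \end{align}
    where $v(x) = \int_\TTT G(x-y) \, d\mu(y)$ belongs to
    $L^1(\TTT, d\mu)$, and
    \begin{align} \label{liminf}
      \liminf_{\eps \to 0} \eps^{-4/3} E_\eps(u_\eps) \geq E_0(\mu).
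    \end{align}
  \item[ii)] (Upper bound) For every $\mu \in \MM^+(\TTT) \cap \HH'$
    with $\mu(\TTT) = \lambda$ there are $u_\eps \in \Aeps$ such that
    \eqref{conv} holds as $\eps \to 0$, with $v = G * \mu$, and
    \begin{align} \label{limsup}
      \limsup_{\eps \to 0} \eps^{-4/3} E_\eps(u_\eps) \leq E_0(\mu).
    \end{align}
  \end{itemize}
\end{theorem}

By \eqref{coul}, the only minimizer of $E_0$ is $\lambda \, dx$. Thus
minimizers of $E_\eps$ satisfy $\mu_\eps \wto \lambda \, dx$,
$v_\eps \wto 0$ and $\eps^{-4/3} E_\eps(u_\eps) \to \lambda f^*$,
which is \cite[Corollary 3.4]{kmn16}.

\section{The problem in the whole space} \label{sec-general}

\subsection{Averaging over balls}

Two balls of radius $r$ with centers at distance $|x|$ overlap in a
lens of volume $k_r(x) |B_r|$, where
\begin{align} \label{kr}
  k_r(x) := k \Big( \frac{|x|}{2r} \Big), \qquad
  k(s) := (1-s)_+^2 \Big( 1 + \frac s2 \Big).
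\end{align}
The function $k$ is non-increasing on $[0,\infty)$ and equals
$1 - \frac32 s + \frac12 s^3$ on $[0,1]$. Moreover,
\begin{align} \label{kineq}
  (1+s) \, k(s) \leq (1-s^2)_+^2 \leq 1 \qquad \text{for } s \geq 0.
\end{align}
On $\TTT$ we only use radii $r < \frac14$. Then each ball is isometric
to a Euclidean ball, and the formula for the lens remains valid.

\begin{lemma}[Averaging formulas] \label{lem-av}
  Let $X = \R^3$ and $r > 0$, or let $X = \TTT$ and $0 < r < \frac14$.
  Let $F \subset X$ have finite volume and perimeter. Write
  $F_z := F \cap B_r(z)$ and
  $\Av[\,\cdot\,] := |B_r|^{-1} \int_X (\cdot) \, dz$. Then
  \begin{align} \label{av1}
    \Av \big[ |F_z| \big] = |F|, \qquad
    \Av \big[ P(F_z) \big] \leq P(F) + \frac{3 |F|}{r},
  \end{align}
  and for every Borel function $K \geq 0$,
  \begin{align} \label{av2}
    \Av \Big[ \int_{F_z} \int_{F_z} K(x-y) \, dx \, dy \Big] =
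    \int_F \int_F (k_r K)(x-y) \, dx \, dy .
  \end{align}
\end{lemma}

\begin{proof}
  By Fubini's theorem,
  \begin{align*}
    \Av \big[ |F_z| \big] = |F|, \qquad
    \Av \big[ P(F; \overline{B_r(z)}) \big] = P(F), \qquad
    \Av \big[ \Haus(F \cap \partial B_r(z)) \big] =
    \frac{4 \pi r^2}{|B_r|} |F| = \frac{3|F|}{r}.
  \end{align*}
  With (P3), this gives \eqref{av1}. Two points $x, y$ lie in $B_r(z)$
  if and only if $z \in B_r(x) \cap B_r(y)$, so Fubini's theorem also
  gives \eqref{av2}.
\end{proof}

The next lemma is the key to Theorem \ref{thm-fstar}. We will apply it
with large $r$ to bound the mass from above, and with $r = 1$ to bound
it from below.

\begin{lemma}[Selection of a good piece] \label{lem-select}
  Let $F \subset \R^3$ satisfy $0 < |F| < \infty$ and
  $\Einf(F) < \infty$, and let $r > 0$. Then there is $z \in \R^3$
  such that $F_z = F \cap B_r(z)$ has positive volume and
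  \begin{align} \label{select}
    \frac{\Einf(F_z)}{|F_z|} + \frac{|F_z|}{16 \pi r} \leq
    \frac{\Einf(F)}{|F|} + \frac3r .
  \end{align}
\end{lemma}

\begin{proof}
  Apply Lemma \ref{lem-av} with
  \begin{align*}
    K(x) := \frac12 \Gamma(x) + \frac{1}{16 \pi r} =
    \frac12 \Big( 1 + \frac{|x|}{2r} \Big) \Gamma(x).
  \end{align*}
  By \eqref{kineq} we have $k_r K \leq \frac12 \Gamma$. Hence, with
  $c$ denoting the right-hand side of \eqref{select},
  \begin{align*}
    \Av \Big[ \Einf(F_z) + \frac{|F_z|^2}{16 \pi r} \Big] \leq
    \Einf(F) + \frac{3|F|}{r} = \Av \big[ c \, |F_z| \big].
  \end{align*}
  Both integrands vanish outside $\{ z : |F_z| > 0 \}$, and this set
  has positive measure. So at some point of it the left integrand is
  at most the right one.
\end{proof}

\subsection{Proof of Theorem \ref{thm-fstar}}

Clearly $0 \leq f_0 < \infty$, and $\Einf(F) \geq f_0 |F|$ for every
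$F$ of finite volume.

\medskip

\noindent \emph{Step 1: A minimizing sequence of bounded mass.} For
$n \geq 1$, take a set whose energy per unit mass is at most
$f_0 + 1/n$ and apply Lemma \ref{lem-select} with $r = n$. We obtain a
bounded set $F_n$ with
\begin{align*}
  \frac{\Einf(F_n)}{|F_n|} + \frac{|F_n|}{16 \pi n} \leq
  f_0 + \frac4n .
\end{align*}
This proves the assertion about bounded sets. Since the first term is
at least $f_0$, we also get
\begin{align} \label{Fn}
  |F_n| \leq 64 \pi, \qquad
  \Einf(F_n) \leq f_0 |F_n| + \frac{256 \pi}{n} .
\end{align}

\noindent \emph{Step 2: A non-trivial limit.} Apply Lemma
\ref{lem-select} to $F_n$ with $r = 1$, and translate $F_n$ so that
$z = 0$. Then $F_n \cap B_1$ has positive volume and
$P(F_n \cap B_1) \leq (f_0 + 7) |F_n \cap B_1|$. By (P1),
\begin{align*}
  |F_n \cap B_1| \geq 36 \pi (f_0 + 7)^{-3}.
\end{align*}
By \eqref{Fn} and (P2), along a subsequence $\chi_{F_n} \to \chi_F$ in
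$L^1_{\rm loc}$ and almost everywhere, and $0 < |F| \leq 64 \pi$.

\medskip

\noindent \emph{Step 3: The limit is optimal.} Fix $L > 0$. Since
$|F_n| \leq 64 \pi$, there is $\rho = \rho_n \in (L, 2L)$ with
$\Haus(F_n \cap \partial B_\rho) \leq 64 \pi / L$. We use, in this
order, (P3) and $\Gamma \geq 0$, then \eqref{Fn} and
$\Einf(F_n \setminus B_\rho) \geq f_0 |F_n \setminus B_\rho|$:
\begin{align*}
  P(F_n; B_L) + V(F_n \cap B_L)
  & \leq \Einf(F_n) - \Einf(F_n \setminus B_\rho) + \frac{64\pi}{L} \\
  & \leq f_0 |F_n \cap B_{2L}| + \frac{256 \pi}{n} + \frac{64\pi}{L}.
\end{align*}
Letting $n \to \infty$, by (P2) and Fatou's lemma we get
$P(F; B_L) + V(F \cap B_L) \leq f_0 |F| + 64 \pi / L$. Letting
$L \to \infty$, we get $\Einf(F) \leq f_0 |F|$. Thus $F$ attains the
infimum in \eqref{f0}. In particular, $F$ minimizes $\Einf$ among sets
of mass $m^* := |F|$, so $m^* \in \mathcal I$ and
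$f^* \leq e(m^*)/m^* = f_0$. The inequality $f^* \geq f_0$ is
immediate from the definitions. \qed

\section{Proof of Theorem \ref{thm-main}} \label{sec-proof}

\subsection{Compactness and lower bound} \label{sec-lower}

For $0 < r < \frac14$, define the far field kernel
\begin{align}
  G_r := G - k_r \Gamma = h + (1 - k_r) \Gamma \qquad \text{on } \TTT.
\end{align}
By \eqref{kr}, $(1 - k_r) \Gamma$ equals $(3 - s^2)/(16 \pi r)$ when
$s = |x|/(2r) \leq 1$, and equals $\Gamma$ elsewhere. We use this
formula also at $x = 0$. Then $G_r \in C(\TTT)$, and $G_r \nearrow G$
at every point as $r \searrow 0$.

\begin{proposition}[Lower bound] \label{prp-lower}
  For every $u \in \Aeps$ and $0 < r < \frac14$,
  \begin{align} \label{lower}
    \eps^{-4/3} E_\eps(u) \geq \lambda f^* + \frac12 \int_\TTT
    \int_\TTT G_r(x-y) \, d\mu_\eps(x) \, d\mu_\eps(y) -
    \frac{3 \lambda \eps^{1/3}}{r} .
  \end{align}
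\end{proposition}

\begin{proof}
  Let $u = \chi_F$ and regard $F_z = F \cap B_r(z)$ as a subset of
  $\R^3$. Theorem \ref{thm-fstar}, applied to $\eps^{-1/3} F_z$, gives
  \begin{align*}
    \eps^{-1/3} P(F_z) + \eps^{-4/3} V(F_z) \geq
    f^* \eps^{-2/3} |F_z| .
  \end{align*}
  Averaging over $z \in \TTT$ by Lemma \ref{lem-av} and using
  $|F| = \lambda \eps^{2/3}$, we find
  \begin{align*}
    \eps^{-1/3} P(F) + \frac{3 \lambda \eps^{1/3}}{r} + \frac12
    \int_\TTT \int_\TTT (k_r \Gamma)(x-y) \, d\mu_\eps(x) \,
    d\mu_\eps(y) \geq \lambda f^* .
  \end{align*}
  By \eqref{coul} and \eqref{Eresc}, this is \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} i)]
  We have $\mu_\eps(\TTT) = \lambda$, and $v_\eps$ is bounded in $\HH$
  by \eqref{Eresc}. So \eqref{conv} holds along a subsequence, for
  some $\mu \in \MM^+(\TTT)$ of mass $\lambda$ and some $v \in \HH$.
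  The subsequence may be chosen to realize the lower limit of the
  energies. Passing to the limit in the Fourier coefficients of
  $v_\eps = G * \mu_\eps$, we see that $v = G * \mu$ almost
  everywhere. By Lemma \ref{lem-coul}, $\mu \in \HH'$ and
  $G * \mu \in L^1(\TTT, d\mu)$.

  Since $G_r$ is continuous and
  $\mu_\eps \otimes \mu_\eps \wto \mu \otimes \mu$, Proposition
  \ref{prp-lower} yields
  \begin{align*}
    \liminf_{\eps \to 0} \eps^{-4/3} E_\eps(u_\eps) \geq \lambda f^*
    + \frac12 \int_\TTT \int_\TTT G_r(x-y) \, d\mu(x) \, d\mu(y).
  \end{align*}
  Letting $r \searrow 0$, we obtain \eqref{liminf} by monotone
  convergence.
\end{proof}

\subsection{Upper bound construction} \label{sec-upper}

Fix $\mu \in \MM^+(\TTT) \cap \HH'$ with $\mu(\TTT) = \lambda$, and
let $v := G * \mu \in \HH$. For $u \in \Aeps$, with $v_\eps$ as in
\eqref{mueps}, set
\begin{align}
  J_\eps(u) := \eps^{-1/3} \int_\TTT |\nabla u| \, dx +
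  \frac12 \nh{v_\eps - v}^2 .
\end{align}
We will show that almost minimizers of $J_\eps$ form a recovery
sequence.

\begin{proposition}[Random droplets] \label{prp-upper}
  We have
  $\limsup_{\eps \to 0} \inf_{\Aeps} J_\eps \leq \lambda f^*$.
\end{proposition}

\begin{proof}
  Fix $s > 0$ and a bounded set of finite perimeter
  $F \subset B_d \subset \R^3$ with $m := |F| > 0$. Define the number
  $N$ of droplets and their scale $t$ by
  \begin{align*}
    N := \Big\lceil \frac{\lambda}{m \eps^{1/3}} \Big\rceil, \qquad
    N m t^3 = \lambda \eps^{2/3}.
  \end{align*}
  As $\eps \to 0$, we have $\eps^{-1/3} t \to 1$ and
  $N t \to \lambda / m$. We take $\eps$ so small that $td < \frac14$,
  and regard $tF$ as a subset of $\TTT$.

  Let $X_1, \ldots, X_N$ be independent random points of $\TTT$ with
  the bounded probability density $\lambda^{-1} p_s * \mu$, and let
  $u := \sum_{i=1}^N \chi_{tF}(\cdot - X_i)$. Let $S$ be the event
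  that $|X_i - X_j| \geq 2td$ for all $i \neq j$. A union bound gives
  \begin{align} \label{birthday}
    1 - \mathbb P(S) \leq N^2 \lambda^{-1} \| p_s * \mu \|_{L^\infty}
    |B_{2td}| = O(\eps^{1/3}).
  \end{align}
  On $S$ the droplets are disjoint, so $u \in \Aeps$ and
  \begin{align} \label{perim}
    \eps^{-1/3} \int_\TTT |\nabla u| \, dx \leq
    \eps^{-1/3} N t^2 P(F) = \frac{\lambda}{m} P(F) + o(1).
  \end{align}

  Let $\sigma := \chi_{tF}/(m t^3)$, a probability density, and let
  $w := \lambda \, G * \sigma$. Whether or not $S$ occurs,
  \begin{align*}
    v_\eps := \eps^{-2/3} G * u = \frac1N \sum_{i=1}^N w(\cdot - X_i).
  \end{align*}
  The summands are independent random elements of $\HH$, each with
  norm $\nh{w}$ and mean $\sigma * p_s * v$. Therefore
  \begin{align} \label{variance}
    \mathbb E \, \nh{v_\eps - v}^2 \leq \nh{\sigma * p_s * v - v}^2 +
    \frac1N \nh{w}^2 .
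  \end{align}
  The first term on the right tends to $\nh{p_s * v - v}^2$, because
  $\sigma$ concentrates at the origin. For the second, \eqref{coul}
  and \eqref{decompG} give
  \begin{align} \label{self}
    \frac1N \nh{w}^2 \leq \frac{\lambda^2}{N} \Big(
    \frac{2 V(F)}{m^2 t} + \| h \|_{L^\infty} \Big) =
    \frac{2 \lambda}{m} V(F) + o(1).
  \end{align}
  Some outcome in $S$ satisfies
  $\nh{v_\eps - v}^2 \leq \mathbb E \, \nh{v_\eps - v}^2 / \mathbb P(S)$.
  Using it as a competitor, we conclude from
  \eqref{birthday}--\eqref{self} that
  \begin{align*}
    \limsup_{\eps \to 0} \inf_{\Aeps} J_\eps \leq
    \lambda \frac{\Einf(F)}{|F|} + \frac12 \nh{p_s * v - v}^2 .
  \end{align*}
  The last term vanishes as $s \to 0$, since $v \in \HH$. It remains
  to take the infimum over $F$ and use Theorem \ref{thm-fstar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} ii)]
  Choose $u_\eps \in \Aeps$ with
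  $J_\eps(u_\eps) \leq \inf_{\Aeps} J_\eps + \eps$. By Proposition
  \ref{prp-upper}, $v_\eps$ stays bounded in $\HH$ as $\eps \to 0$,
  and by \eqref{Eresc},
  \begin{align} \label{EJ}
    \eps^{-4/3} E_\eps(u_\eps) = J_\eps(u_\eps) +
    \langle v_\eps, v \rangle_\HH - \frac12 \nh{v}^2 \leq
    \lambda f^* + \langle v_\eps, v \rangle_\HH - \frac12 \nh{v}^2
    + o(1).
  \end{align}
  In particular, part i) applies. Every sequence $\eps \to 0$ thus has
  a subsequence along which $\mu_\eps \wto \mu'$ and
  $v_\eps \wto v' = G * \mu'$. Comparing \eqref{liminf} with
  \eqref{EJ}, we get
  \begin{align*}
    \lambda f^* + \frac12 \nh{v'}^2 \leq \lambda f^* +
    \langle v', v \rangle_\HH - \frac12 \nh{v}^2 ,
  \end{align*}
  that is, $\nh{v' - v}^2 \leq 0$. So $v' = v$ and
  $\mu' = \lambda - \Delta v' = \mu$. Hence \eqref{conv} holds for the
  whole family. The right-hand side of \eqref{EJ} then tends to
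  $\lambda f^* + \frac12 \nh{v}^2 = E_0(\mu)$, which proves
  \eqref{limsup}.
\end{proof}

\appendix

\section{Appendix}

The following is classical potential theory; compare
\cite[Chapter I]{landkof} and \cite[Appendix]{kmn16}. We include a
proof based on the heat kernel.

\begin{lemma}[Measures of finite Coulomb energy] \label{lem-coul}
  Let $\mu \in \MM^+(\TTT)$ and
  $v(x) := \int_\TTT G(x-y) \, d\mu(y)$. Then $\mu \in \HH'$ if and
  only if $v \in \HH$. In that case $v \in L^1(\TTT, d\mu)$ and
  \eqref{coul} holds.
\end{lemma}

\begin{proof}
  The function $v \in L^1(\TTT)$ has zero mean and Fourier
  coefficients $\hat\mu(j)/(4 \pi^2 |j|^2)$ for
  $j \in \mathbb Z^3 \setminus \{0\}$. If $\mu \in \HH'$, its Fourier
  sums $\varphi_n$ over $|j| \leq n$ satisfy
  $\nh{\varphi_n}^2 = \int_\TTT \varphi_n \, d\mu \leq C
  \nh{\varphi_n}$, so $v \in \HH$. Conversely, if $v \in \HH$, then
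  $\int_\TTT \varphi \, d\mu = \langle \varphi, v \rangle_\HH$ for
  smooth $\varphi \in \HH$. By mollification this extends to
  $\varphi \in \HH \cap C(\TTT)$, so $\mu \in \HH'$.

  For $s > 0$ we have
  \begin{align*}
    \int_\TTT \int_\TTT (p_s * G)(x-y) \, d\mu(x) \, d\mu(y) =
    \sum_{j \neq 0} e^{-4 \pi^2 |j|^2 s}
    \frac{|\hat\mu(j)|^2}{4 \pi^2 |j|^2} .
  \end{align*}
  Since $\partial_s (p_s * G - s) = -p_s \leq 0$, the function
  $p_s * G - s$ increases as $s \searrow 0$. Its limit is $G$ at every
  point, because $G$ is integrable and continuous with values in
  $(-\infty, +\infty]$. Monotone convergence on both sides gives
  \eqref{coul}. In particular $\int_\TTT v \, d\mu < \infty$, and
  since $v$ is bounded below, $v \in L^1(\TTT, d\mu)$.
\end{proof}

\end{document}
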